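\documentclass[twoside]{IEEEtran}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\code}{\mathcal{C}}
\newcommand{\srk}{\mathsf{srk}}
\newcommand{\gsrk}{\overline{\mathsf{srk}}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title{Optimal Codes in the Slice Rank Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Delsarte and Gabidulin showed that matrix codes over a finite field attain the Singleton bound for the rank metric. We prove the corresponding theorem for tensors under the slice rank metric. A code of $n\times\cdots\times n$ tensors of order $D$ over $\F_q$ with minimum slice rank distance $d$ has at most $q^{(n-d+1)n^{D-1}}$ codewords. We give explicit linear codes of exactly this size for every $d$, provided that $q$ is odd, $n$ is odd, or $D$ is even. In the remaining case we attain the optimal rate only asymptotically. The distance guarantee holds even if slices may have entries in the algebraic closure of $\F_q$. The parity checks are evaluations of multivariate linearized polynomials, indexed by the lattice points between two parallel hyperplanes. As consequences, we obtain multidimensional array codes that correct crisscross erasures with the least possible redundancy, and we determine the largest size of a set of tensors with a given slice rank diameter.
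\end{abstract}

\section{Introduction}
\label{sec:intro}

The basic theorem on rank-metric codes says that the Singleton bound is always attained. For every prime power $q$ and all $d\le n$, there is a space of $n\times n$ matrices over $\F_q$, of dimension $(n-d+1)n$, whose nonzero members all have rank at least $d$~\cite{Delsarte78,Gabidulin85,Roth91}. These \emph{maximum rank distance} (MRD) codes are used for error control in network coding~\cite{SKK08}. They also give optimal protection to a stored array against \emph{crisscross} failures, which destroy some of its rows and columns, and they do so even over the binary field~\cite{Roth91}.

We ask whether this theorem extends to arrays with $D\ge 3$ indices, that is, to tensors of order $D$. The rows and columns of a matrix are then replaced by \emph{hyperplanes}, obtained by fixing one index. The notion of rank that matches hyperplane failures is the \emph{slice rank}. A slice is a function of one index multiplied by an arbitrary function of the other indices, and the slice rank of a tensor is the least number of slices that add up to it. For $D=2$ this is the matrix rank. Slice rank was introduced by Tao~\cite{Tao16} in his account of the solution of the cap set problem, and it also plays a role in the study of matrix multiplication~\cite{Blasiak17}.

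Work on tensor codes has mostly used the tensor rank~\cite{Roth91,Roth96,BCF26}. Bik and Neri~\cite{BikNeri} proposed the study of codes for the slice rank, in the setting of homogeneous polynomials. We consider the problem for general tensors. Since slice rank is a lower bound on tensor rank and on the rank of every flattening, a distance guarantee for it is stronger than a guarantee for any of these. The following example shows where the difficulty lies.

\begin{example}
\label{ex:intro}
Suppose that bits are stored in an $n\times n\times n$ array, and that any $r$ of its $3n$ planes may be erased. Since $r$ parallel planes contain $rn^2$ bits, at least $rn^2$ parity checks are needed. If the failed planes all have one known direction, then this many checks suffice: flatten the array to an $n\times n^2$ matrix and use an MRD code.

Now let the directions be mixed. Consider the tensor $T$ with $T(j_1,j_2,j_3)=1$ when $j_1=1$ and $j_2=j_3$, or when $j_2=1$ and $j_1=j_3$, and with all other entries zero. All three flattenings of $T$ have the full rank $n$. Yet $T$ is supported on two planes, so erasing them makes it indistinguishable from zero. Thus, lower bounds on the ranks of flattenings do not by themselves control mixed failures. We seek a single set of $rn^2$ checks that detects every nonzero sum of $r$ slices, however these are divided among the directions.
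\end{example}

{\bf Our Contributions:}
We construct linear codes of $n\times\cdots\times n$ tensors of order $D$ over $\F_q$ with minimum slice rank distance $d$ and dimension
\[
(n-d+1)\,n^{D-1}.
\]
No code with this distance, linear or not, is larger. A first construction works over every finite field when $D$ is even or $n$ is odd, and also for many rectangular formats. It has a parity obstruction when $D$ is odd and $n$ is even. A second construction removes the obstruction in odd characteristic. Both are analyzed with one lemma, which says that a periodic array made of few slices, whose support has a suitable translation symmetry, cannot vanish on a wide slab unless it is zero. We also describe the errors and erasures that the codes correct, and deduce a sharp tensor version of Flanders' theorem on spaces of matrices of bounded rank.

One family of cubical parameters is not settled exactly, namely $D$ odd with both $q$ and $n$ even. There our redundancy exceeds the lower bound by a factor of at most $(1+1/n)^{D-1}$.

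\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}
We write $[n]=\{1,\ldots,n\}$, and $\be_l$ for the $l$-th unit vector of $\Z^D$. For $\bi\in\Z^D$, the vector $\bi_{-l}$ is $\bi$ with its $l$-th coordinate removed. All extensions of $\F_q$ are taken inside a fixed algebraic closure $\Fb$. For $x\in\Fb$ and $i\in\Z$, we let $x^{[i]}$ be the image of $x$ under the $i$-th power of the Frobenius automorphism $x\mapsto x^q$. A sequence $f$ indexed by $\Z$ is \emph{$N$-periodic} if $f(i+N)=f(i)$ for all $i$. Two standard facts about finite fields are collected in the Appendix.

\subsection{Slice Rank}
Let $D\ge2$ and $n_1\le\cdots\le n_D$. A tensor of \emph{format} $(n_1,\ldots,n_D)$ over a field $F$ is a function $T:[n_1]\times\cdots\times[n_D]\to F$. A \emph{hyperplane in direction $l$} is the set of positions $\bj$ with a prescribed value of $j_l$. We put
\[
M=n_2n_3\cdots n_D,
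\]
which is the size of a hyperplane in direction $1$.

\begin{definition}[Slice Rank~\cite{Tao16}]
A slice in direction $l$ is a tensor of the form $\bj\mapsto a(j_l)\,Y(\bj_{-l})$. For a tensor $T$ over $\F_q$, the slice rank $\srk(T)$ is the least number of slices over $\F_q$, in any directions, whose sum is $T$. We write $\gsrk(T)$ for the same minimum with slices over $\Fb$.
\end{definition}

Clearly $\gsrk(T)\le\srk(T)\le n_1$. Slice rank is subadditive. It does not increase when a tensor is restricted to a subarray or padded with zeros. A tensor supported on a union of $e$ hyperplanes has slice rank at most $e$.

\section{Codes in the Slice Rank Metric}
\label{sec:codes}

\subsection{Slice Rank Distance}
By subadditivity, $\srk(T-T')$ is a metric on the tensors of a given format over $\F_q$. A \emph{code} is a set $\code$ of at least two such tensors, and its \emph{minimum distance} is the least value of $\srk(T-T')$ over distinct $T,T'\in\code$. A code is \emph{linear} if it is an $\F_q$-subspace. Its \emph{redundancy} is then $n_1M-\dim\code$.

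\subsection{Upper Bound on the Code Size}
The usual puncturing argument applies.

\begin{theorem}
\label{thm:singleton}
A code $\code$ of format $(n_1,\ldots,n_D)$ over $\F_q$ with minimum distance $d$ satisfies
\begin{equation}
\label{eq:singleton}
|\code|\le q^{(n_1-d+1)M}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
If two codewords agree at all positions with $j_1\ge d$, then their difference is supported on $d-1$ hyperplanes, so they are equal. There are $(n_1-d+1)M$ such positions.
\end{IEEEproof}

We call a code \emph{optimal} if equality holds in~\eqref{eq:singleton}. Let $0\le r<n_1$. By Theorem~\ref{thm:singleton}, a linear code with redundancy at most $rM$ and minimum distance greater than $r$ is optimal, and its minimum distance is exactly $r+1$.

\section{A Class of Optimal Codes over Every Finite Field}
\label{sec:first}

\subsection{Code Construction}
We transform a tensor into a periodic array on $\Z^D$, and require this array to vanish between two parallel hyperplanes. The Frobenius map acts on the array as a translation. The following condition allows this translation to be parallel to the two hyperplanes.

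\begin{definition}[Balanced Format]
\label{def:balanced}
A format $(n_1,\ldots,n_D)$ is balanced if there are integers $v_1,\ldots,v_D$ such that
\[
\gcd(v_l,n_l)=1\ \text{ for all } l,\qquad \sum_{l=1}^D\frac{v_l}{n_l}=0 .
\]
\end{definition}

The format $(n,\ldots,n)$ is balanced when $D$ is even: take $v_l=(-1)^l$. It is also balanced when $D$ and $n$ are odd: take $(1,1,-2)$ followed by pairs $(1,-1)$. A rectangular example is $(6,10,15)$, with $\bv=(1,-1,-1)$.

\begin{construction}
\label{con:one}
Let $(n_1,\ldots,n_D)$ be balanced, with $\bv$ as in Definition~\ref{def:balanced}, and let $0\le r<n_1$. Put $N=\mathrm{lcm}(n_1,\ldots,n_D)$ and $c_l=N/n_l$. For each $l$, choose an integer $u_l$ with $u_lv_l\equiv1\pmod{n_l}$, and a basis $\beta_{l,1},\ldots,\beta_{l,n_l}$ of $\F_{q^{n_l}}$ over $\F_q$. For a tensor $T$ and $\bi\in\Z^D$, define
\begin{equation}
\label{eq:X1}
X_T(\bi)=\sum_{\bj}T(\bj)\prod_{l=1}^D\beta_{l,j_l}^{[u_li_l]},
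\qquad h(\bi)=\sum_{l=1}^D c_li_l .
\end{equation}
The code $\code_1$ consists of the tensors $T$ over $\F_q$ such that
\begin{equation}
\label{eq:checks1}
X_T(\bi)=0\quad\text{whenever}\quad 0\le h(\bi)<rc_1 .
\end{equation}
\end{construction}

\begin{remark}[Explicitness]
There is no condition on $q$. We show below that~\eqref{eq:checks1} consists of at most $rM$ distinct equations. Their coefficients lie in $\F_{q^N}$, where $N\le n_1M$. Given this field, row reduction produces a parity-check matrix over $\F_q$ in time polynomial in $n_1M$ and $\log q$ (see Lemma~\ref{lem:descent}).
\end{remark}

The analysis rests on two lemmas, which hold over any field $F$. Let $U$ be a vector space of $N$-periodic sequences $\Z\to F$, where for the moment $N$ is any positive integer. Let $\varepsilon_i\in U^*$ be evaluation at $i$, and define
\[
\lambda_U(i)=\min\left\{\lambda\ge0:\ \varepsilon_i\in\langle\varepsilon_{i-1},\ldots,\varepsilon_{i-\lambda}\rangle\right\}.
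\]
This is the number of preceding terms needed to predict the $i$-th term of a sequence in $U$. The function $\lambda_U$ is $N$-periodic, and $\lambda_U(i)\le N$ because $\varepsilon_i=\varepsilon_{i-N}$. An individual value can be much larger than $\dim U$, but the average is exactly $\dim U$. This identity is known from the theory of positroids~\cite{Postnikov,KLS13}, and we include its short proof.

\begin{lemma}
\label{lem:average}
We have $\sum_{i=0}^{N-1}\lambda_U(i)=N\dim U$.
\end{lemma}
\begin{IEEEproof}
Let $\rho(i,m)=\dim\langle\varepsilon_i,\ldots,\varepsilon_{i-m+1}\rangle$ and $R(m)=\sum_{i=0}^{N-1}\rho(i,m)$. The difference $\rho(i,m+1)-\rho(i-1,m)$ is $1$ if $\lambda_U(i)>m$, and is $0$ otherwise. Since $\rho$ is $N$-periodic in $i$, it follows that
\[
R(m+1)-R(m)=\left|\{0\le i<N:\ \lambda_U(i)>m\}\right| .
\]
Summing over $0\le m<N$ gives $R(N)-R(0)=\sum_i\lambda_U(i)$. Here $R(0)=0$. Also $R(N)=N\dim U$, since any $N$ consecutive terms determine a sequence in $U$.
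\end{IEEEproof}

The second lemma is the main step. It shows that the contributions of slices in different directions add up, and do not multiply.

\begin{lemma}
\label{lem:slab}
Let $c_1,\ldots,c_D$ be positive integers and $h(\bi)=\sum_lc_li_l$. For each $l$, let $U_l$ be a space of $N_l$-periodic sequences over $F$. Let $\bv\in\Z^D$ satisfy $h(\bv)=0$ and $\gcd(v_l,N_l)=1$ for all $l$, and let
\[
W\ge\sum_{l=1}^Dc_l\dim U_l .
\]
Suppose that $X:\Z^D\to F$ is periodic in each coordinate, and that
\begin{enumerate}
\item $X$ is a finite sum of functions of the form $f(i_l)\,Y(\bi_{-l})$, with $l\in[D]$ and $f\in U_l$;
\item $X(\bi+\bv)=0$ if and only if $X(\bi)=0$; and
\item $X(\bi)=0$ whenever $0\le h(\bi)<W$.
\end{enumerate}
Then $X=0$.
\end{lemma}
\begin{IEEEproof}
Assume that $X\ne0$. By periodicity, $X$ is nonzero at some point where $h\ge0$. Let $h_0$ be the least nonnegative value of $h$ on the support of $X$, attained at a point $\bp$. Condition 3 gives $h_0\ge W$.

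First we move $\bp$ to a favorable position. By condition 2, each point $\bp+t\bv$ lies in the support of $X$, and $h(\bp+t\bv)=h_0$. Let $L=N_1\cdots N_D$. As $t$ runs from $0$ to $L-1$, the coordinate $p_l+tv_l$ takes each residue modulo $N_l$ equally often. Lemma~\ref{lem:average} therefore gives
\[
\frac1L\sum_{t=0}^{L-1}\sum_{l=1}^Dc_l\,\lambda_{U_l}(p_l+tv_l)=\sum_{l=1}^Dc_l\dim U_l\le W .
\]
After replacing $\bp$ with a suitable $\bp+t\bv$, we may assume that the numbers $\lambda_l=\lambda_{U_l}(p_l)$ satisfy
\begin{equation}
\label{eq:short}
\sum_{l=1}^Dc_l\lambda_l\le W .
\end{equation}

Next we cancel all the terms of $X$ at once. By the definition of $\lambda_l$, there are $w_l(0),\ldots,w_l(\lambda_l)\in F$ with $w_l(0)=1$ such that
\[
\sum_{s=0}^{\lambda_l}w_l(s)f(p_l-s)=0\qquad\text{for all }f\in U_l .
\]
Let $B=\prod_l\{0,\ldots,\lambda_l\}$. Then
\begin{equation}
\label{eq:box}
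\sum_{\bs\in B}w_1(s_1)\cdots w_D(s_D)\,X(\bp-\bs)=0 .
\end{equation}
Indeed, for a term $f(i_l)Y(\bi_{-l})$ from condition 1, the sum over $s_l$ is already zero for each choice of the other coordinates of $\bs$.

If $\bs\in B$ is nonzero, then $1\le h(\bs)\le W$ by~\eqref{eq:short}. Hence $0\le h(\bp-\bs)<h_0$, and so $X(\bp-\bs)=0$ by the choice of $h_0$. Equation~\eqref{eq:box} now reads $X(\bp)=0$, a contradiction.
\end{IEEEproof}

We can now determine the parameters of $\code_1$.

\begin{theorem}
\label{thm:one}
Construction~\ref{con:one} gives an optimal linear code of dimension $(n_1-r)M$ and minimum distance $r+1$. Moreover, $\gsrk(T)\ge r+1$ for every nonzero $T\in\code_1$.
\end{theorem}
\begin{IEEEproof}
We have $h(\bv)=N\sum_lv_l/n_l=0$. Since $u_lv_l\equiv1\pmod{n_l}$, replacing $\bi$ with $\bi+\bv$ raises every coefficient of the linear form $T\mapsto X_T(\bi)$ to the power $q$. In particular,
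\begin{equation}
\label{eq:frob}
X_T(\bi+\bv)=X_T(\bi)^q\qquad\text{for $T$ over $\F_q$}.
\end{equation}
Also, $X_T$ is $n_l$-periodic in the coordinate $i_l$.

We first bound the redundancy. The translation by $n_l\be_l-n_1\be_1$ preserves both $X_T$ and $h$. Thus in~\eqref{eq:checks1} we may assume that $0\le i_l<n_l$ for $l\ge2$. For each of these $M$ choices, exactly $r$ integers $i_1$ satisfy $0\le h(\bi)<rc_1$. So there are at most $rM$ distinct checks. The Frobenius map permutes them, because $h(\bv)=0$. By Lemma~\ref{lem:descent}, the redundancy over $\F_q$ is at most $rM$.

We next bound the distance. Let $T\in\code_1$ be a sum of slices over $\Fb$, with $r_l$ slices in direction $l$ and $\sum_lr_l\le r$. Formula~\eqref{eq:X1} is $\Fb$-linear in $T$. It sends a slice $a(j_l)Y(\bj_{-l})$ to a function $\hat a(i_l)\hat Y(\bi_{-l})$, where
\[
\hat a(i)=\sum_{j=1}^{n_l}a(j)\,\beta_{l,j}^{[u_li]}
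\]
is $n_l$-periodic. Let $U_l$ be the $\Fb$-span of the $r_l$ sequences that arise in direction $l$. Since $c_1$ is the largest of the $c_l$,
\[
\sum_lc_l\dim U_l\le c_1\sum_lr_l\le rc_1 .
\]
We apply Lemma~\ref{lem:slab} to $X_T$, with $F=\Fb$, $N_l=n_l$ and $W=rc_1$. Condition 1 has just been checked, condition 2 follows from~\eqref{eq:frob}, and condition 3 is~\eqref{eq:checks1}. Hence $X_T=0$.

Finally, $u_l$ is invertible modulo $n_l$. So the matrix $(\beta_{l,j}^{[u_li]})_{0\le i<n_l,\,j\in[n_l]}$ is a Moore matrix with its rows permuted, and it is invertible by Lemma~\ref{lem:moore}. On one period, the map $T\mapsto X_T$ is the Kronecker product of these matrices. Therefore $T=0$.
\end{IEEEproof}

The next example solves the problem of Example~\ref{ex:intro} for $n=3$.

\begin{example}
Let $q=2$ and $n=D=3$. With $\bv=(1,1,-2)$, we may take $u_1=u_2=u_3=1$. Let $\omega\in\F_8$ satisfy $\omega^3=\omega+1$, and use the basis $1,\omega,\omega^2$ in each direction. Identify $T$ with the binary polynomial
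\[
P(x,y,z)=\sum_{\bj}T(\bj)\,x^{j_1-1}y^{j_2-1}z^{j_3-1}.
\]
Up to the Frobenius map, the checks with $h=0$ are
\[
P(\omega,\omega,\omega)=P(\omega,\omega^2,\omega^4)=P(\omega,\omega^4,\omega^2)=0 .
\]
They define a binary code of dimension $18$ and distance $2$. The checks with $h=1$ are
\[
P(\omega^2,\omega,\omega)=P(\omega,\omega^2,\omega)=P(\omega,\omega,\omega^2)=0 .
\]
Adding them gives a code of dimension $9$ and distance $3$, which recovers from the erasure of any two of the nine planes.
\end{example}

\subsection{Comparison with Gabidulin and Roth}
Take $D=2$, $n_1=n_2=n$ and $\bv=(1,-1)$. By~\eqref{eq:frob}, the checks reduce to $X_T(s,0)=0$ for $0\le s<r$. Writing $x_j=\sum_kT(j,k)\beta_{2,k}$, they become $\sum_j\beta_{1,j}^{[s]}x_j=0$. These are the parity checks of a Gabidulin code~\cite{Gabidulin85}.

Parity checks that are products of Frobenius conjugates, as in~\eqref{eq:X1}, were used for tensors by Roth~\cite{Roth91,Roth96}. His exponents range over a simplex, which gives a lower bound on the tensor rank. Bik and Neri~\cite{BikNeri} use a box of exponents to bound the essential rank of a polynomial. Our index set is a slab that runs around the whole period lattice, and each direction has its own power $u_l$ of the Frobenius map. For a cubical format, the slab meets every axis-parallel line in exactly $r$ consecutive points. This is how the same $rM$ checks serve all $D$ directions.

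\subsection{Comparison with Counting Arguments}
Let $0<r<n_1$, and write $n=n_1$. An $n\times M$ matrix of rank at most $r$, viewed as a tensor, has slice rank at most $r$. There are at least $\frac14q^{rM+r(n-r)}$ such matrices. The code size guaranteed by the Gilbert--Varshamov bound is therefore at most $4q^{-r(n-r)}$ times the size in Theorem~\ref{thm:one}.

Over an algebraically closed field, the same matrices form a cone of dimension $rM+r(n-r)$. It meets every subspace of codimension $rM$ nontrivially, so no linear code over such a field has the parameters of Theorem~\ref{thm:one}. Accordingly, our bound on $\gsrk$ concerns the codewords of $\code_1$ themselves, and not their linear combinations over $\Fb$. The proof uses the fact that $T$ is defined over $\F_q$ in~\eqref{eq:frob}.

\section{Optimal Codes of Odd Order in Odd Characteristic}
\label{sec:second}

\subsection{Code Construction}
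If $D$ is odd and $n$ is even, then $(n,\ldots,n)$ is not balanced, since an odd number of odd integers cannot sum to zero. To get around this, we let the first two directions act as one. We transform the first direction into periodic sequences and the second into antiperiodic sequences, and then symmetrize. The sign ensures that symmetrizing loses no information.

For $\bi\in\Z^D$, let $\bi^*$ be $\bi$ with its first two coordinates exchanged.

\begin{construction}
\label{con:two}
Let $q$ and $D\ge3$ be odd, let the format be $(n,\ldots,n)$, and let $0\le r<n$. Choose a basis $\beta_1,\ldots,\beta_n$ of $\F_{q^n}$ over $\F_q$. Let $\eta\in\F_{q^{2n}}$ be a square root of a nonsquare of $\F_{q^n}$, so that $\eta^{[n]}=-\eta$. Define
\begin{align*}
Z_T(\bi)&=\sum_{\bj}T(\bj)\,\beta_{j_1}^{[i_1]}\,(\eta\beta_{j_2})^{[i_2]}\prod_{l=3}^D\beta_{j_l}^{[(-1)^li_l]},\\
X_T(\bi)&=Z_T(\bi)+Z_T(\bi^*),\\
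h(\bi)&=i_1+i_2+2(i_3+\cdots+i_D).
\end{align*}
The code $\code_2$ consists of the tensors $T$ over $\F_q$ such that
\begin{equation}
\label{eq:checks2}
X_T(\bi)=0\quad\text{whenever}\quad0\le h(\bi)<2r .
\end{equation}
\end{construction}

The following lemma records the two effects of the symmetrization.

\begin{lemma}
\label{lem:sym}
In Construction~\ref{con:two}, the map $T\mapsto X_T$ is injective, and the linear forms in~\eqref{eq:checks2} span an $\Fb$-space of dimension at most $rn^{D-1}$.
\end{lemma}
\begin{IEEEproof}
The function $Z_T$ is $n$-periodic in $i_l$ for $l\ne2$, and $Z_T(\bi+n\be_2)=-Z_T(\bi)$. It follows that
\begin{align}
X_T(\bi+n\be_1)&=Z_T(\bi)-Z_T(\bi^*),\label{eq:half}\\
X_T(\bi\pm n\be_1\pm n\be_2)&=-X_T(\bi),\label{eq:sign}\\
X_T(\bi+n\be_l)&=X_T(\bi)\qquad(l\ge3),\label{eq:per}
\end{align}
where~\eqref{eq:sign} holds for all four choices of signs.

By~\eqref{eq:half}, $X_T(\bi)+X_T(\bi+n\be_1)=2Z_T(\bi)$. As $q$ is odd, $X_T$ determines $Z_T$. After dividing $Z_T(\bi)$ by $\eta^{[i_2]}$, we recover $T$ by inverting Moore matrices, as in Theorem~\ref{thm:one}. This proves injectivity.

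Consider three kinds of moves on $\bi$: adding $\pm(n\be_l-n\be_1-n\be_2)$ with $l\ge3$, adding $\pm(n\be_1-n\be_2)$, and replacing $\bi$ with $\bi^*$. Each move preserves $h$. By~\eqref{eq:sign} and~\eqref{eq:per}, it also preserves the form $T\mapsto X_T(\bi)$ up to sign. With moves of the first kind we arrange that $0\le i_l<n$ for $l\ge3$. The other moves change $m=i_1-i_2$ by $\pm2n$ or negate it, so we may also arrange that $0\le m\le n$.

If $m=n$, then $\bi=\bp+n\be_1$ with $\bp=\bp^*$, and the form is zero by~\eqref{eq:half}. This leaves $n^{D-1}$ choices for $(m,i_3,\ldots,i_D)$. For each of them,
\[
h(\bi)=2i_2+m+2(i_3+\cdots+i_D)
\]
lies in $[0,2r)$ for exactly $r$ integers $i_2$.
\end{IEEEproof}

\begin{theorem}
\label{thm:two}
Construction~\ref{con:two} gives an optimal linear code of dimension $(n-r)n^{D-1}$ and minimum distance $r+1$. Moreover, $\gsrk(T)\ge r+1$ for every nonzero $T\in\code_2$.
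\end{theorem}
\begin{IEEEproof}
Let $v_1=v_2=1$ and $v_l=(-1)^l$ for $l\ge3$. Since $D$ is odd, $v_3+\cdots+v_D=-1$, and so $h(\bv)=0$. Replacing $\bi$ with $\bi+\bv$ raises every coefficient of $T\mapsto Z_T(\bi)$ to the power $q$. The same is true of $T\mapsto X_T(\bi)$, because $\bv^*=\bv$. Thus~\eqref{eq:frob} holds here too, and the Frobenius map permutes the checks. By Lemmas~\ref{lem:sym} and~\ref{lem:descent}, the redundancy is at most $rn^{D-1}$.

Let $T\in\code_2$ be a sum of slices over $\Fb$, with $r_l$ slices in direction $l$ and $\sum_lr_l\le r$. As in Theorem~\ref{thm:one}, $Z_T$ is a sum of functions $f(i_l)Y(\bi_{-l})$, where $f$ belongs to a space $V_l$ of sequences with $\dim V_l\le r_l$. These sequences are $2n$-periodic for $l=2$, and $n$-periodic otherwise. The function $\bi\mapsto Z_T(\bi^*)$ has a decomposition of the same kind, with $V_1$ and $V_2$ exchanged. Hence $X_T$ satisfies condition 1 of Lemma~\ref{lem:slab} with
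\[
U_1=U_2=V_1+V_2,\qquad U_l=V_l\quad(l\ge3).
\]
Take $N_1=N_2=2n$, and $N_l=n$ for $l\ge3$. All the $v_l$ are $\pm1$, so they are coprime to the $N_l$. The coefficients of $h$ are $(c_1,\ldots,c_D)=(1,1,2,\ldots,2)$, and
\[
\sum_lc_l\dim U_l\le2(r_1+r_2)+2\sum_{l\ge3}r_l\le2r .
\]
The array $X_T$ is $2n$-periodic in each coordinate. Conditions 2 and 3, with $W=2r$, follow from~\eqref{eq:frob} and~\eqref{eq:checks2}. Lemma~\ref{lem:slab} gives $X_T=0$, and Lemma~\ref{lem:sym} gives $T=0$.
\end{IEEEproof}

Theorems~\ref{thm:singleton}, \ref{thm:one} and~\ref{thm:two} together yield our main result.

\begin{corollary}
\label{cor:main}
Let $D\ge2$ and $1\le d\le n$. Suppose that $q$ is odd, $n$ is odd, or $D$ is even. Then the largest size of a code of $n\times\cdots\times n$ tensors of order $D$ over $\F_q$ with minimum slice rank distance $d$ is
\[
q^{(n-d+1)n^{D-1}},
\]
and this size is attained by an explicit linear code.
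\end{corollary}

\subsection{Other Parameters}
Puncturing and tiling give optimal codes in further formats.

\begin{proposition}
\label{prop:formats}
Suppose that optimal linear codes of every distance exist over $\F_q$ in the format $(n_1,\ldots,n_D)$. Then they also exist in the format $(m,k_2n_2,\ldots,k_Dn_D)$, for all $1\le m\le n_1$ and all positive integers $k_2,\ldots,k_D$.
\end{proposition}
\begin{IEEEproof}
Let $1\le d\le m$. Take an optimal linear code of distance $d+n_1-m$, whose dimension is $(m-d+1)M$, and delete $n_1-m$ hyperplanes in direction $1$. The slice rank of each codeword drops by at most $n_1-m$. So the deletion is injective on the code, and its image has distance at least $d$. Now cut the larger array into $k_2\cdots k_D$ blocks of format $(m,n_2,\ldots,n_D)$, and place an arbitrary word of the punctured code in each block. A nonzero array has a nonzero block, so its slice rank is at least $d$. The dimension is $(m-d+1)Mk_2\cdots k_D$, which meets~\eqref{eq:singleton}.
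\end{IEEEproof}

For the cubical formats outside Corollary~\ref{cor:main}, we have the following weaker statement.

\begin{proposition}
\label{prop:remaining}
Let $n$ be even and $0\le r<n$. For all $q$ and $D$, there is an explicit subspace of $n\times\cdots\times n$ tensors of order $D$ over $\F_q$, of codimension at most $r(n+1)^{D-1}$, whose nonzero members have slice rank greater than $r$.
\end{proposition}
\begin{IEEEproof}
The format $(n+1,\ldots,n+1)$ is balanced. Keep those tensors which, after padding with zeros, belong to the code $\code_1$ of that format. Padding does not increase the slice rank, so the claim follows from Theorem~\ref{thm:one}.
\end{IEEEproof}

For fixed $D$, the resulting rate is within $O(1/n)$ of the upper bound $1-r/n$. We do not know whether~\eqref{eq:singleton} is always attained when $D$ is odd and $q$ and $n$ are even.

\section{Correction Capability and an Extremal Application}
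\label{sec:consequences}

\subsection{Errors and Erasures}
Suppose that a codeword $T$ is stored, an error tensor $E$ is added to it, and the entries in a known set $S$ of positions are erased. Extending the definition for matrices~\cite{Roth91}, we let the \emph{cover weight} of $S$ be the least number of hyperplanes, in any directions, whose union contains $S$.

\begin{proposition}
\label{prop:correction}
Let $\code$ have minimum distance $d$, let $S$ have cover weight $e$, and let $2t+e\le d-1$. If $T\in\code$ and $\srk(E)\le t$, then $T$ is determined by the entries of $T+E$ outside $S$.
\end{proposition}
\begin{IEEEproof}
Suppose that $T+E$ and $T'+E'$ agree outside $S$, where $T'\in\code$ and $\srk(E')\le t$. Then $T-T'$ is the sum of $E'-E$ and a tensor supported on $S$. Hence $\srk(T-T')\le2t+e<d$, and $T=T'$.
\end{IEEEproof}

The proof of Theorem~\ref{thm:singleton} applies to any code that corrects all erasures of cover weight $d-1$. Our optimal codes therefore have the least possible redundancy for this task too.

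\begin{remark}
Erasures can be decoded in polynomial time by solving the parity checks. For fixed $t$, so can errors confined to $t$ unknown hyperplanes, by trying all choices of these hyperplanes. We do not give an efficient decoder for general errors of small slice rank.
\end{remark}

\subsection{Sets of Small Diameter}
Delsarte's code--anticode argument~\cite{Delsarte73} turns optimal codes into an extremal theorem.

\begin{corollary}
\label{cor:anticode}
Let $q$, $n$ and $D$ be as in Corollary~\ref{cor:main}, and let $0\le r<n$. Let $\mathcal{A}$ be a set of $n\times\cdots\times n$ tensors of order $D$ over $\F_q$ with $\srk(T-T')\le r$ for all $T,T'\in\mathcal{A}$. Then
\[
|\mathcal{A}|\le q^{rn^{D-1}},
\]
and this bound is sharp. In particular, every subspace of dimension greater than $rn^{D-1}$ contains a tensor of slice rank greater than $r$.
\end{corollary}
\begin{IEEEproof}
An optimal linear code of distance $r+1$ has $q^{rn^{D-1}}$ cosets, and each of them contains at most one member of $\mathcal{A}$. The tensors supported on $r$ fixed parallel hyperplanes attain the bound.
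\end{IEEEproof}

\section{Related Work and Comparison}
\label{sec:related}

\subsubsection{\bf Rank-Metric Codes}
The case $D=2$ of Corollary~\ref{cor:main} is due to Delsarte~\cite{Delsarte78}, Gabidulin~\cite{Gabidulin85} and Roth~\cite{Roth91}. In Construction~\ref{con:two}, two spaces are kept apart by making the $n$-th power of the Frobenius map act on them by different scalars. This is a form of the device that separates the blocks of a linearized Reed--Solomon code~\cite{MP18}.

\subsubsection{\bf Tensor Codes}
Codes for the tensor rank were introduced by Roth~\cite{Roth91,Roth96}. Later work treats their invariants~\cite{ByrneCotardo}, their decoding~\cite{BCF26}, and eigenvalue bounds on their size~\cite{BF26}. A lower bound on tensor rank does not give one on slice rank, since a single slice can have tensor rank $n$.

\subsubsection{\bf Codes of Polynomials}
The closest earlier work is that of Bik and Neri~\cite{BikNeri}. They construct codes of homogeneous polynomials for the essential rank, and propose the slice rank and the strength as further metrics. We are not aware of an earlier family of codes of order $D\ge3$ that attains the Singleton bound for slice rank at all distances. Our tensors have no symmetry constraint, and we do not determine the optimal size of codes of symmetric tensors.

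\subsubsection{\bf Lower Bounds on Slice Rank}
Sawin and Tao~\cite{SawinTao16} bound the slice rank of a tensor in terms of the maximal points of its support. They apply a product of functionals that annihilate the slices, and~\eqref{eq:box} follows this idea. In Lemma~\ref{lem:slab} it is applied to a periodic support, where the averaging identity of~\cite{Postnikov,KLS13} is used to find a point at which the functionals are short enough.

\subsubsection{\bf Spaces of Bounded Rank}
For $D=2$, the statement about subspaces in Corollary~\ref{cor:anticode} is the theorem of Flanders~\cite{Flanders62}, extended to all fields by Meshulam~\cite{Meshulam85}. Bri\"et~\cite{Briet} proved that a space of tensors over a finite field of dimension at least $rn^{D-1}$ contains a tensor of analytic rank $\Omega_{q,D}(r)$. His theorem concerns a smaller notion of rank, and implies the slice rank statement up to a constant factor. Corollary~\ref{cor:anticode} gives the exact bound for slice rank, and does not assume linearity.

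\appendices
\section{Moore Matrices and Galois Descent}

The first fact is the nonsingularity of Moore matrices.

\begin{lemma}[{\cite[Lemma 3.51]{LN}}]
\label{lem:moore}
If $\beta_1,\ldots,\beta_n$ is a basis of $\F_{q^n}$ over $\F_q$, then the matrix $(\beta_j^{[i]})_{0\le i<n,\,j\in[n]}$ is invertible.
\end{lemma}

The second fact counts the conditions over $\F_q$ imposed by parity checks with coefficients in an extension field.

\begin{lemma}
\label{lem:descent}
Let $\Phi$ be a set of linear forms in $K$ variables over $\Fb$. Suppose that raising the coefficients to the power $q$ permutes $\Phi$, and that $\Phi$ spans a space of dimension $s$. Then the common zeros of $\Phi$ in $\F_q^K$ form an $\F_q$-space of dimension $K-s$.
\end{lemma}
\begin{IEEEproof}
Let $H$ be the $s\times K$ matrix in reduced row echelon form whose rows span $\langle\Phi\rangle$. Raising its entries to the power $q$ gives a matrix in reduced row echelon form with the same row space. By uniqueness the two matrices are equal, so $H$ has entries in $\F_q$. The common zeros form the kernel of $H$ on $\F_q^K$, and $H$ has rank $s$.
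\end{IEEEproof}

\end{document}
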